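\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\partial_t}
\newcommand{\iO}{\int_\Omega}
\newcommand{\hb}{\widehat\beta}
\newcommand{\hp}{\widehat\pi}
\newcommand{\VA}[1]{V_A^{#1}}
\newcommand{\VB}[1]{V_B^{#1}}
\newcommand{\Lt}[2]{L^{#1}(0,T;#2)}
\newcommand{\Ht}[1]{H^1(0,T;#1)}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}\quad}

\begin{document}

\title{A short proof of well-posedness and regularity\\
for a generalized fractional Cahn--Hilliard system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
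Colli, Gilardi and Sprekels proved well-posedness and regularity for a viscous or
nonviscous Cahn--Hilliard system governed by fractional powers of two selfadjoint
operators and by a possibly nonsmooth potential. We give a short, self-contained proof
of both of their theorems. The whole convex part of the energy is replaced by its Moreau
envelope, so that the approximating problem is a Lipschitz ordinary differential
equation in $L^2(\Omega)$. One energy identity, one test with constant functions and one
passage to the limit then give existence. Regularity needs no approximation: it follows
by applying the continuous dependence estimate to a solution and a delayed copy of it.
Neither a discretization nor an existence theorem for monotone evolution equations is
used. The coercivity assumption on the potential turns out to be superfluous.
\end{abstract}

\section{Introduction}

Given a smooth bounded domain $\Omega\subset\R^3$, consider in $H=L^2(\Omega)$ the system
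\begin{align}
 &\dt y+A^{2r}\mu=0, \label{I1}\\
 &\tau\dt y+B^{2\sigma}y+\beta(y)+\pi(y)\ni\mu+u, \label{I2}\\
 &y(0)=y_0. \label{I3}
\end{align}
Here $A$ and $B$ are nonnegative selfadjoint operators with compact resolvents, the
exponents $r,\sigma$ are positive, and $\tau\ge0$ is a viscosity coefficient. The graph
$\beta$ is the subdifferential of a convex function $\hb$, and $\pi=\hp\,'$ is Lipschitz
continuous. The quartic, logarithmic and double obstacle potentials all have the form
$\hb+\hp$. If both $A^{2r}$ and $B^{2\sigma}$ are the Neumann Laplacian, one recovers the
model of Cahn and Hilliard \cite{CH} for the order parameter $y$ and the chemical
potential~$\mu$.

In this generality, the system was solved by Colli, Gilardi and Sprekels \cite{CGS}. Their
work is also the starting point of the recent study \cite{BGS} of smoothing and attractors
for powers of the Neumann Laplacian. The proof in \cite{CGS} has two levels of
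approximation. The graph $\beta$ is regularized, and the regularized problem is solved by
a stabilized implicit time discretization, each step of which relies on the theory of
maximal monotone operators. The two parameters are removed in turn, and regularity is
obtained by differencing the scheme. Davoli, Gavioli and Lombardini \cite{DGL} treat
nonviscous systems with more general operators and weaker growth conditions on the
potential. They also use two levels, namely, regularization of the potential and
minimizing movements.

Another line of work relies on abstract evolution equations. Kenmochi, Niezg\'odka and
Paw{\l}ow \cite{KNP} regard the elliptic operator and the graph as a single
subdifferential. Abels, Bosia and Grasselli \cite{ABG} view a nonlocal problem as a
Lipschitz perturbation of a maximal monotone one. Colli and Fukao \cite{CF} regularize the
graphs and then appeal to the existence theory of Colli and Visintin \cite{CV}. Abstract
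inclusions with a non-invertible operator are the subject of \cite{CKRS}. For
\eqref{I1}--\eqref{I3} with $\tau=0$, quoting the standard theorem on gradient flows in the
dual of $D(A^r)$ would not finish the job: the source $A^{2r}u$ need not take values in that
space, and the mean value of $\mu$ has to be recovered if $A$ has a kernel.

Our purpose is to prove both theorems of \cite{CGS} directly, from Picard's theorem,
Gronwall's lemma and weak compactness in Hilbert spaces. There are three points.
\begin{enumerate}
\item We regularize $\frac12\|B^\sigma v\|^2+\iO\hb(v)$ as a whole, and add $\eps$ to $\tau$.
Both unbounded operators then disappear from the equation for $y$, which becomes a
Lipschitz ordinary differential equation. No relation between $A$ and $B$ is needed for
this, and there is no constraint to impose and no multiplier to construct.
\item The mean value of $\mu$ is controlled by the subgradient inequality at two constant
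functions. No bound on $\beta(y)$ or on its approximations is required, and the same
lemma serves for existence and for regularity.
\item Under the assumptions of the regularity theorem, $y_0$ is a stationary solution for a
suitable source. A solution that waits at $y_0$ for a time $h$ is thus again a solution,
and continuous dependence bounds the difference quotients of~$y$.
\end{enumerate}
The individual devices are classical, and our contribution lies in their arrangement.
The envelope is due to Moreau \cite{Moreau}. Yosida approximation of an evolution equation
and comparison with time translates are basic methods in Brezis' book \cite{Brezis}. The
combination of Yosida approximation with a vanishing viscosity is that of \cite{CV}. The use
of the interior position of the mean value goes back at least to \cite{KNP}. Our
continuous dependence computation is the one in \cite{CGS}, with one additional source term.

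Section~\ref{STATEMENT} states the results, and Section~\ref{AUX} contains three short
lemmas. Continuous dependence is proved in Section~\ref{UNIQUENESS}. The ordinary
differential equation is solved and estimated in Section~\ref{APPROX}, and the limit is
taken in Section~\ref{EXISTENCE}. Section~\ref{REGULARITY} deals with regularity.

\section{Statement of the problem and results}\label{STATEMENT}

Fix $T>0$ and a bounded, connected, smooth open set $\Omega\subset\R^3$. We write
$Q:=\Omega\times(0,T)$, and $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of
$H:=L^2(\Omega)$. The assumptions on the structure of the system are the following.
\begin{itemize}
\item[(A1)] $A$ and $B$ are unbounded, monotone, selfadjoint linear operators in $H$ with
compact resolvents, and $r,\sigma>0$. Their powers are defined spectrally, with domains
$\VA\rho:=D(A^\rho)$ and $\VB\rho:=D(B^\rho)$ for $\rho>0$.
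\item[(A2)] Let $\lambda_1\le\lambda_2\le\dots$ be the eigenvalues of $A$. Either
$\lambda_1>0$, or $\ker A$ is the space of constant functions and is contained in
$\VB\sigma$.
\item[(A3)] $\tau\ge0$. The function $\hb:\R\to[0,+\infty]$ is convex and lower
semicontinuous, with $\hb(0)=0$. The function $\hp$ belongs to $C^1(\R)$, and $\pi:=\hp\,'$
has a finite Lipschitz constant $L_\pi$.
\end{itemize}
We put $\beta:=\partial\hb$, and denote by $\beta^\circ(s)$ the element of least modulus in
$\beta(s)$ and by $\beta_\lambda$ the Yosida approximation of $\beta$.

Let $P$ be the orthogonal projection of $H$ onto $\ker A$. Thus $P=0$ if $\lambda_1>0$,
while $Pv$ is the mean value of $v$ if $\lambda_1=0$. As in \cite{CGS}, we use the Hilbert norms
\[
 \|v\|_{A,\rho}^2:=\|Pv\|^2+\|A^\rho v\|^2,\qquad
 \|v\|_{B,\sigma}^2:=\|v\|^2+\|B^\sigma v\|^2 .
\]
The first is equivalent to the graph norm, since expansion in eigenfunctions gives
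\begin{equation}\label{poincare}
 \|v-Pv\|\le\lambda_+^{-\rho}\,\|A^\rho v\|\quad\text{for }v\in\VA\rho,
\end{equation}
where $\lambda_+$ is the least positive eigenvalue of $A$. The dual of $\VA r$ is denoted by
$\VA{-r}$, its norm and inner product by $\|\cdot\|_*$ and $(\cdot,\cdot)_*$, and the duality
pairing by $\langle\cdot,\cdot\rangle$. The usual embedding $H\subset\VA{-r}$ is continuous
and injective, and the embedding $\VB\sigma\subset H$ is compact by (A1).

The data are required to satisfy
\begin{align}
 &u\in\Ht H,\qquad y_0\in\VB\sigma,\qquad \hb(y_0)\in L^1(\Omega), \label{data}\\
 &\text{if $\lambda_1=0$: }\ [m_0-\delta_0,m_0+\delta_0]\subset D(\beta)
 \ \text{ for some $\delta_0>0$, where $m_0:=Py_0$.} \label{mean}
\end{align}
A \emph{solution} is a pair $(y,\mu)$ with
\begin{gather*}
 y\in\Ht{\VA{-r}}\cap\Lt\infty{\VB\sigma},\qquad \tau\dt y\in\Lt2H,\\
 \mu\in\Lt2{\VA r},\qquad \hb(y)\in L^1(Q),
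\end{gather*}
such that $y(0)=y_0$ and, almost everywhere in $(0,T)$,
\begin{align}
 &\langle\dt y,v\rangle+(A^r\mu,A^rv)=0\quad\text{for all }v\in\VA r, \label{eq1}\\
 &(\tau\dt y+\pi(y)-u,\,y-v)+(B^\sigma y,B^\sigma(y-v))+\iO\hb(y)\notag\\
 &\qquad\le(\mu,y-v)+\iO\hb(v)\quad\text{for all }v\in\VB\sigma. \label{eq2}
\end{align}
The last integral may be infinite. This definition also makes sense for $u\in\Lt2H$.

The next two statements contain Theorems~2.6 and~2.8 of \cite{CGS}, respectively.

\begin{theorem}\label{Wellposedness}
Under {\rm(A1)--(A3)} and \eqref{data}--\eqref{mean}, there is a solution $(y,\mu)$ with
\begin{equation}\label{K1}
 \|y\|_{\Ht{\VA{-r}}\cap\Lt\infty{\VB\sigma}}+\|\mu\|_{\Lt2{\VA r}}
 +\|\hb(y)\|_{L^1(Q)}+\|\tau^{1/2}\dt y\|_{\Lt2H}\le K_1 .
\end{equation}
The constant $K_1$ is determined by $A^r$, $B^\sigma$, $\hb$, $\hp$, $\Omega$, $T$, by upper
bounds for $\tau$ and for the three norms corresponding to \eqref{data}, and by $\delta_0$ if
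$\lambda_1=0$. Any two solutions $(y_i,\mu_i)$, $i=1,2$, with the same initial datum and with
sources $u_i$ satisfy
\begin{equation}\label{K2}
 \|y_1-y_2\|_{\Lt\infty{\VA{-r}}\cap\Lt2{\VB\sigma}}+\|\tau^{1/2}(y_1-y_2)\|_{\Lt\infty H}
 \le K_2\|u_1-u_2\|_{\Lt2H},
\end{equation}
where $K_2$ is determined by $A^r$, $B^\sigma$, $L_\pi$ and $T$. The functions $y$ and $A^r\mu$
are unique, and so is $\mu$ if $\lambda_1>0$.
\end{theorem}

\begin{theorem}\label{Regularity}
Suppose, in addition, that $y_0\in\VB{2\sigma}$ and that one of the following holds:
\begin{itemize}
\item[\rm(i)] $\tau>0$ and $\beta^\circ(y_0)\in H$;
\item[\rm(ii)] $\tau=0$ and, for some $M_0$ and all sufficiently small $\lambda,t>0$, the function
$\mu_0^\lambda(t):=B^{2\sigma}y_0+(\beta_\lambda+\pi)(y_0)-u(t)$ lies in $\VA r$ and
$\|\mu_0^\lambda(t)\|_{A,r}\le M_0$.
\end{itemize}
Then, for every solution, the norms below are finite and
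\begin{align}
 &\|\dt y\|_{\Lt\infty{\VA{-r}}\cap\Lt2{\VB\sigma}}+\|\mu\|_{\Lt\infty{\VA r}}\notag\\
 &\qquad+\|\tau^{1/2}\dt y\|_{\Lt\infty H}+\|\tau^{1/2}\mu\|_{\Lt\infty{\VA{2r}}}\le K_3 .
 \label{K3}
\end{align}
Besides the quantities that determine $K_1$, the constant $K_3$ involves only $\tau$,
$\|B^{2\sigma}y_0\|$ and $\|\beta^\circ(y_0)\|$ in case {\rm(i)}, and only $M_0$ in case {\rm(ii)}.
\end{theorem}

\begin{remark}
In \cite{CGS} it is also assumed that $\liminf_{|s|\to\infty}(\hb+\hp)(s)/s^2>0$. We do not
need this.
\end{remark}

\begin{remark}
The statement in \cite{CGS} counts $\tau$ as part of the structure on which $K_3$ may depend.
Although the proof there announces uniformity in $\tau$, this dependence cannot be removed in
case~(i). Take $A=B$ with $\lambda_1>0$, $r=\sigma=1/2$, $\hb(s)=s^2/2$, $\hp=0$ and $u=0$. Let
$e_j$ be a normalized eigenfunction for $\lambda_j$, and choose $y_0=e_j/(1+\lambda_j)$ and
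$\tau=1/\lambda_j$. The norms of the data are bounded independently of $j$. The solution is a
decaying exponential with $\mu(0)=e_j/2$, so that
$\|\mu\|_{\Lt\infty{\VA r}}=\tau^{-1/2}/2$.
\end{remark}

\section{Auxiliary material}\label{AUX}

From now on, $c$ stands for varying constants that depend only on the quantities allowed for
$K_1$. We begin with Ehrling's inequality: for each $\eta>0$ there is $c_\eta$, determined by
$\eta$, $A^r$ and $B^\sigma$, such that
\begin{equation}\label{ehrling}
 \|v\|^2\le\eta\|B^\sigma v\|^2+c_\eta\|v\|_*^2\quad\text{for all }v\in\VB\sigma .
\end{equation}
Otherwise there would be $v_n$ with $1=\|v_n\|^2>\eta\|B^\sigma v_n\|^2+n\|v_n\|_*^2$, and a
subsequence would converge in $H$ to a unit vector that vanishes in $\VA{-r}$.

Equation \eqref{eq1} says that $P\mu-\mu\in\VA r$ is the Riesz representative of $\dt y$.
Hence, almost everywhere in time,
\begin{equation}\label{riesz}
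 \|\dt y\|_*=\|A^r\mu\|,\qquad
 (\dt y,w)_*=-(\mu,w)\quad\text{for all $w\in H$ with $Pw=0$}.
\end{equation}
Taking $v\in\ker A$ in \eqref{eq1} shows that $Py$ is constant in time.

Next, define $\Phi:H\to[0,+\infty]$ by
\[
 \Phi(v):=\frac12\|B^\sigma v\|^2+\iO\hb(v)\quad\text{if }v\in\VB\sigma,\qquad
 \Phi(v):=+\infty\quad\text{otherwise}.
\]
It is convex and $\Phi(0)=0$. It is also lower semicontinuous: if a sequence in a sublevel set
converges in $H$, then a subsequence converges weakly in $\VB\sigma$ and a.e.\ in $\Omega$, and
Fatou's lemma applies. All subdifferentials of functionals are taken in $H$, that is,
$\xi\in\partial\Psi(z)$ means that $\Psi(z)<+\infty$ and $\Psi(z)+(\xi,v-z)\le\Psi(v)$ for all
$v\in H$.

\begin{lemma}\label{Subdiff}
For $z\in\VB\sigma$ and $\xi\in H$, we have $\xi\in\partial\Phi(z)$ if and only if
\begin{equation}\label{VI}
 (B^\sigma z,B^\sigma(z-v))+\iO\hb(z)\le(\xi,z-v)+\iO\hb(v)\quad\text{for all }v\in\VB\sigma .
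\end{equation}
\end{lemma}

\begin{proof}
The first term in \eqref{VI} is at least $\frac12\|B^\sigma z\|^2-\frac12\|B^\sigma v\|^2$, which
proves sufficiency. Conversely, use the subgradient inequality at $z+\theta(v-z)$ and the
convexity of $\hb$, divide by $\theta\in(0,1)$, and let $\theta\searrow0$.
\end{proof}

Thus \eqref{eq2} is equivalent to
\begin{equation}\label{incl}
 \mu+u-\tau\dt y-\pi(y)\in\partial\Phi(y).
\end{equation}
For $\eps>0$, the Moreau envelope of $\Phi$ is
\[
 \Phi_\eps(v):=\min_{z\in H}\Bigl\{\Phi(z)+\frac1{2\eps}\|v-z\|^2\Bigr\},\qquad v\in H.
\]
The function in braces is strictly convex, lower semicontinuous and coercive, so it has a
unique minimizer $J_\eps v$. Clearly $0\le\Phi_\eps\le\Phi$. The following facts are standard
\cite{Moreau,Brezis}; we include their proof.

\begin{lemma}\label{Moreau}
The functional $\Phi_\eps$ has the Lipschitz continuous gradient
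$\Phi_\eps'(v)=(v-J_\eps v)/\eps$. This gradient belongs both to $\partial\Phi(J_\eps v)$ and to
$\partial\Phi_\eps(v)$.
\end{lemma}

\begin{proof}
Put $z:=J_\eps v$ and $\xi:=(v-z)/\eps$. Comparing $z$ with $z+\theta(w-z)$, using the convexity
of $\Phi$ and letting $\theta\searrow0$, we get $\xi\in\partial\Phi(z)$. If $\tilde z,\tilde\xi$
correspond in the same way to $\tilde v$, then
\[
 \frac\eps2\|\tilde\xi-\xi\|^2\le\Phi_\eps(\tilde v)-\Phi_\eps(v)-(\xi,\tilde v-v)
 \le\frac1{2\eps}\|\tilde v-v\|^2 .
\]
For the left inequality, insert $\tilde z-z=\tilde v-v-\eps(\tilde\xi-\xi)$ in
$\Phi(\tilde z)\ge\Phi(z)+(\xi,\tilde z-z)$. For the right one, use $z$ as a competitor in the
definition of $\Phi_\eps(\tilde v)$. All remaining claims can be read off from this double
inequality.
\end{proof}

The last lemma controls the mean value of the chemical potential.

\begin{lemma}\label{Mean}
Let $\Psi$ be either $\Phi$ or $\Phi_\eps$. If $z,g\in H$ and $\mu\in\VA r$ satisfy $Pz=Py_0$ and
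$\mu-g\in\partial\Psi(z)$, then
\[
 \|\mu\|_{A,r}\le c\,(1+\|z\|)\,(1+\|A^r\mu\|+\|g\|).
\]
\end{lemma}

\begin{proof}
Only the case $\lambda_1=0$ needs an argument. Consider the constants
$v_\pm:=m_0\pm\delta_0/2$. They are bounded in terms of $\|y_0\|$ and $\delta_0$, and have distance
at least $\delta_0/2$ from $\R\setminus D(\beta)$. A convex function is bounded on compact subsets
of the interior of its domain, so (A2) gives $\Phi(v_\pm)\le c$. Put $\xi:=\mu-g$. Since
$0\le\Psi\le\Phi$ and $Pz=m_0$,
\[
 c\ge\Psi(v_\pm)-\Psi(z)\ge(\xi,v_\pm-z)=\pm\frac{\delta_0}2\iO\xi-(\xi-P\xi,z).
\]
Hence $\|P\xi\|\le c\,(1+\|z\|\,\|\xi-P\xi\|)$. It remains to note that
$\|P\mu\|\le\|P\xi\|+\|g\|$ and that $\|\xi-P\xi\|\le c\|A^r\mu\|+\|g\|$ by \eqref{poincare}.
\end{proof}

\section{Continuous dependence and uniqueness}\label{UNIQUENESS}

Put $|v|_\tau^2:=\|v\|_*^2+\tau\|v\|^2$. We prove \eqref{K2} with an extra source term $g$, which
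will be used in Section~\ref{REGULARITY}.

\begin{proposition}\label{Stability}
Let $(y_i,\mu_i)$, $i=1,2$, be solutions with the same initial datum and with sources
$u_i\in\Lt2H$. Suppose that $u_1-u_2=f+g$, where $f,g\in\Lt2H$ and
$|(g(t),v)|\le\gamma(t)|v|_\tau$ for all $v\in H$ and a.e.\ $t$, with a nonnegative
$\gamma\in L^1(0,T)$. Then $y:=y_1-y_2$ satisfies
\[
 X:=\max\Bigl\{\max_{t\in[0,T]}|y(t)|_\tau,\ \|y\|_{\Lt2{\VB\sigma}}\Bigr\}
 \le2e^{\kappa T}\bigl(\|f\|_{\Lt2H}+\|\gamma\|_{L^1(0,T)}\bigr),
\]
where $\kappa\ge0$ is determined by $A^r$, $B^\sigma$ and $L_\pi$.
\end{proposition}

\begin{proof}
With $\mu:=\mu_1-\mu_2$, the pair $(y,\mu)$ satisfies \eqref{eq1}, and $Py=0$. So \eqref{riesz}
gives $\frac12\frac d{dt}\|y\|_*^2=-(\mu,y)$. Take $v=y_2$ in \eqref{eq2} for the first solution,
take $v=y_1$ for the second, and add:
\[
 \frac\tau2\frac d{dt}\|y\|^2+\|B^\sigma y\|^2\le(\mu,y)+L_\pi\|y\|^2+(f+g,y).
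\]
The term $(\mu,y)$ cancels in the sum of these two relations. We use
$2(f,y)\le\|f\|^2+\|y\|^2$ and choose $\kappa$, by \eqref{ehrling}, so that
$(2L_\pi+2)\|y\|^2\le\|B^\sigma y\|^2+\kappa\|y\|_*^2$. This yields
\[
 \frac d{dt}|y|_\tau^2+\|y\|_{B,\sigma}^2\le\kappa|y|_\tau^2+\|f\|^2+2\gamma X .
\]
Multiplying by $e^{-\kappa t}$ and integrating, we find
$X^2\le e^{\kappa T}\bigl(\|f\|_{\Lt2H}^2+2\|\gamma\|_{L^1(0,T)}X\bigr)$. Young's inequality
finishes the proof.
\end{proof}

The case $g=0$, $\gamma=0$ gives \eqref{K2}, so $y$ is unique. Then
$\|A^r(\mu_1-\mu_2)\|=\|\dt(y_1-y_2)\|_*=0$ for two solutions with the same data. If $\lambda_1>0$,
this forces $\mu_1=\mu_2$.

\section{Approximation}\label{APPROX}

For $\eps\in(0,1]$, put $\tau_\eps:=\tau+\eps$ and consider the problem
\begin{align}
 &\dt y_\eps+A^{2r}\mu_\eps=0,\qquad y_\eps(0)=y_0, \label{ap1}\\
 &\tau_\eps\dt y_\eps+\Phi_\eps'(y_\eps)+\pi(y_\eps)=\mu_\eps+u. \label{ap2}
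\end{align}

\step{The ordinary differential equation}
The operator $R:=(I+\tau_\eps A^{2r})^{-1}$ maps $H$ continuously into $\VA{2r}$. Eliminating
$\dt y_\eps$ from \eqref{ap2}, we see that the problem is equivalent to
\[
 \mu_\eps=R\bigl(\Phi_\eps'(y_\eps)+\pi(y_\eps)-u\bigr),\qquad
 \dt y_\eps=-A^{2r}R\bigl(\Phi_\eps'(y_\eps)+\pi(y_\eps)-u\bigr),\qquad y_\eps(0)=y_0 .
\]
The right-hand side of the differential equation is continuous in time and globally Lipschitz
continuous in $y_\eps\in H$, uniformly in time. Picard's theorem therefore provides
$y_\eps\in C^1([0,T];H)$, and then $\mu_\eps\in C^0([0,T];\VA{2r})$. This pair satisfies
\eqref{eq1}, hence also \eqref{riesz} and $Py_\eps=Py_0$.

\step{First a priori estimate}
Ehrling's inequality is inherited by the envelope. Indeed, $z:=J_\eps v$ satisfies
$\|B^\sigma z\|^2\le2\Phi_\eps(v)$ and $\|v-z\|^2\le2\eps\Phi_\eps(v)$. Applying \eqref{ehrling} to
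$z$, we get, with a constant $c_\eta'$ independent of $\eps$,
\begin{align}
 \|v\|^2&\le2\eta\|B^\sigma z\|^2+4c_\eta\|v\|_*^2+c_\eta'\|v-z\|^2\notag\\
 &\le(4\eta+2c_\eta'\eps)\,\Phi_\eps(v)+4c_\eta\|v\|_*^2
 \qquad\text{for all }v\in H. \label{ehrling2}
\end{align}

Now multiply \eqref{ap2} by $\dt y_\eps$, and note that
$(\mu_\eps,\dt y_\eps)=-\|A^r\mu_\eps\|^2=-\|\dt y_\eps\|_*^2$. The functionals $\Phi_\eps$ and
$v\mapsto\iO\hp(v)$ are of class $C^1$ on $H$, so integration over $(0,t)$ gives
\begin{align*}
 &\Phi_\eps(y_\eps(t))+\int_0^t\bigl(\|\dt y_\eps\|_*^2+\tau_\eps\|\dt y_\eps\|^2\bigr)\\
 &\quad=\Phi_\eps(y_0)+\iO\bigl(\hp(y_0)-\hp(y_\eps(t))\bigr)
 +(u(t),y_\eps(t))-(u(0),y_0)-\int_0^t(\dt u,y_\eps).
\end{align*}
Let $E(t)$ be the left-hand side plus $\|y_\eps(t)\|^2$. Since $\Phi_\eps(y_0)\le\Phi(y_0)$ and
$|\hp(s)|\le c(1+s^2)$, there is a constant $C_1$, determined by $\hp$, such that
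\[
 E(t)\le C_1\|y_\eps(t)\|^2+c+\int_0^t\|y_\eps\|^2 .
\]
Fix $\eta$, and then $\eps_0\in(0,1]$, so that $C_1(4\eta+2c_\eta'\eps_0)\le1/2$. From now on
$\eps\le\eps_0$. By \eqref{ehrling2}, the identity
$\|y_\eps(t)\|_*^2=\|y_0\|_*^2+2\int_0^t(\dt y_\eps,y_\eps)_*$ and Young's inequality,
\[
 C_1\|y_\eps(t)\|^2\le\frac12\Phi_\eps(y_\eps(t))+\frac12\int_0^t\|\dt y_\eps\|_*^2
 +c+c\int_0^t\|y_\eps\|^2 .
\]
The first two terms on the right add up to at most $E(t)/2$. Hence $E(t)\le c+c\int_0^tE$, and
Gronwall's lemma gives
\begin{equation}\label{est1}
 \max_{[0,T]}\bigl(\|y_\eps\|^2+\Phi_\eps(y_\eps)\bigr)
 +\int_0^T\bigl(\|\dt y_\eps\|_*^2+\tau_\eps\|\dt y_\eps\|^2\bigr)\le c .
\end{equation}

\step{Second a priori estimate}
Apply Lemma~\ref{Mean} at each time, with $\Psi=\Phi_\eps$, $z=y_\eps$ and
$g=\tau_\eps\dt y_\eps+\pi(y_\eps)-u$. By \eqref{est1} and \eqref{riesz}, both $g$ and
$A^r\mu_\eps$ are bounded in $\Lt2H$, while $y_\eps$ is bounded in $\Lt\infty H$. Therefore,
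\begin{equation}\label{est2}
 \|\mu_\eps\|_{\Lt2{\VA r}}\le c .
\end{equation}

\section{Existence}\label{EXISTENCE}

By \eqref{est1}--\eqref{est2}, along some sequence $\eps\searrow0$,
\begin{gather*}
 y_\eps\rightharpoonup y\ \text{ in }\Ht{\VA{-r}},\qquad
 \mu_\eps\rightharpoonup\mu\ \text{ in }\Lt2{\VA r},\\
 \tau_\eps^{1/2}\dt y_\eps\rightharpoonup\tau^{1/2}\dt y\ \text{ in }\Lt2H .
\end{gather*}
The third limit is identified by the first, also when $\tau=0$. In particular,
$y_\eps(t)\rightharpoonup y(t)$ in $\VA{-r}$ for every $t$. The initial condition and the linear
equation \eqref{eq1} pass to the limit.

\step{Strong convergence}
Put $z_\eps:=J_\eps y_\eps$. By \eqref{est1}, for every $t\in[0,T]$,
\[
 \|y_\eps(t)-z_\eps(t)\|^2\le c\,\eps,\qquad
 \Phi(z_\eps(t))+\|z_\eps(t)\|_{B,\sigma}\le c .
\]
So $z_\eps(t)$ stays in a compact subset of $H$, and its only possible cluster point is $y(t)$.
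Thus $z_\eps(t)$ and $y_\eps(t)$ converge to $y(t)$ in $H$ for every $t$. By dominated convergence,
$z_\eps$ and $y_\eps$ converge to $y$ in $\Lt2H$. Lower semicontinuity gives
$\Phi(y(t))+\|y(t)\|_{B,\sigma}\le c$ for every $t$. Together with the weak convergences above,
this shows that $(y,\mu)$ has the regularity required of a solution and satisfies \eqref{K1}.

\step{The variational inequality}
By \eqref{ap2} and the Lipschitz continuity of $\pi$,
\[
 \xi_\eps:=\Phi_\eps'(y_\eps)\rightharpoonup\xi:=\mu+u-\tau\dt y-\pi(y)\quad\text{in }\Lt2H .
\]
Lemma~\ref{Moreau} gives $\Phi(z_\eps)+(\xi_\eps,v-z_\eps)\le\Phi(v)$ for every $v\in H$. Integrate
over $(t,t+h)\subset(0,T)$ and let $\eps\searrow0$, using Fatou's lemma for the first term and
weak--strong convergence for the second:
\[
 \frac1h\int_t^{t+h}\bigl(\Phi(y)+(\xi,v-y)\bigr)\le\Phi(v).
\]
Almost every $t$ is a Lebesgue point of both $\xi$ and $\Phi(y)-(\xi,y)$, and these two functions
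do not involve $v$. At such a point, letting $h\searrow0$ gives $\xi(t)\in\partial\Phi(y(t))$. This
is \eqref{incl}, hence \eqref{eq2}, and Theorem~\ref{Wellposedness} is proved.

\section{Regularity}\label{REGULARITY}

Let $(y,\mu)$ be any solution under the assumptions of Theorem~\ref{Regularity}. Since $y$ is
unique, it obeys the bounds in \eqref{K1}.

\step{The initial datum}
We claim that $\mu_0:=B^{2\sigma}y_0+\beta^\circ(y_0)+\pi(y_0)-u(0)$ belongs to $H$ and that
\begin{equation}\label{compat}
 \mu_0+u(0)-\pi(y_0)\in\partial\Phi(y_0),\qquad
 |(\mu_0,v)|\le M|v|_\tau\quad\text{for all }v\in H,
\end{equation}
with $M:=\tau^{-1/2}\|\mu_0\|$ in case (i) and $M:=M_0$ in case (ii).

Once $\beta^\circ(y_0)\in H$ is known, the inclusion follows from Lemma~\ref{Subdiff} and the
definition of $\beta=\partial\hb$. This settles case (i). For case (ii), recall from
\cite[Prop.~2.6]{Brezis} that $|\beta_\lambda(s)|$ is nondecreasing as $\lambda\searrow0$, that it
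tends to $+\infty$ if $s\notin D(\beta)$, and that $\beta_\lambda(s)\to\beta^\circ(s)$ if
$s\in D(\beta)$. Assumption (ii) keeps $\beta_\lambda(y_0)$ bounded in $H$. By monotone and dominated
convergence, $y_0\in D(\beta)$ a.e.\ in $\Omega$, $\beta^\circ(y_0)\in H$, and
$\mu_0^\lambda(t)\to\mu_0$ in $H$ as $\lambda,t\searrow0$. The inequality
$|(\mu_0^\lambda(t),v)|\le M_0\|v\|_*$ passes to the limit and yields \eqref{compat}.

\step{Regularity estimate}
For $h\in(0,T)$, define
\[
 (y^h,\mu^h,u^h)(t):=
 \begin{cases}
 (y_0,\ 0,\ u(0)+\mu_0)&\text{if }0\le t\le h,\\
 (y,\mu,u)(t-h)&\text{if }h<t\le T.
 \end{cases}
\]
By \eqref{compat} and \eqref{incl}, the pair $(y^h,\mu^h)$ is a solution with source $u^h$ and initial
datum $y_0$. Moreover, $u-u^h=f+g$, where
\[
 f(t):=u(t)-u(\max\{t-h,0\}),\qquad g(t):=-\mu_0\,\mathbf 1_{(0,h)}(t).
\]
Here $\|f\|_{\Lt2H}\le h\|\dt u\|_{\Lt2H}$, and we may take $\gamma=M\,\mathbf 1_{(0,h)}$ in
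Proposition~\ref{Stability}. Dividing the resulting estimate by $h$, we obtain
\[
 \max_{[0,T]}\Bigl|\frac{y-y^h}h\Bigr|_\tau+\Bigl\|\frac{y-y^h}h\Bigr\|_{\Lt2{\VB\sigma}}
 \le4e^{\kappa T}\bigl(\|\dt u\|_{\Lt2H}+M\bigr).
\]
These quotients converge to $\dt y$ in $\Lt2{\VA{-r}}$ as $h\searrow0$. By weak-star lower
semicontinuity, all norms of $\dt y$ in \eqref{K3} are bounded by $c(1+M)$.

\step{Conclusion}
Now \eqref{riesz} bounds $A^r\mu$ in $\Lt\infty H$. Lemma~\ref{Mean}, with $\Psi=\Phi$, $z=y$ and
$g=\tau\dt y+\pi(y)-u$, then gives $\|\mu\|_{\Lt\infty{\VA r}}\le c(1+M)$. If $\tau>0$, then $\dt y$
takes values in $H$. Since $A^r$ is selfadjoint, \eqref{eq1} means in this case that
$\mu\in\VA{2r}$ and $A^{2r}\mu=-\dt y$ almost everywhere in time, which bounds the last term in
\eqref{K3}. Theorem~\ref{Regularity} follows, with $K_3=c(1+M)$.

\end{document}
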